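\documentclass[11pt,reqno]{amsart}
\usepackage[T1]{fontenc}
\usepackage{lmodern,amsmath,amssymb,amsthm,a4wide,hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{theoremletter}{Theorem}
\renewcommand{\thetheoremletter}{\Alph{theoremletter}}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{assumption}[theorem]{Assumption}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\eps}{\varepsilon}
\newcommand{\Ha}{\mathcal{H}}
\newcommand{\Leb}{\mathcal{L}}
\newcommand{\pa}{\partial}
\newcommand{\var}{\mathbf{var}}
\newcommand{\loc}{\mathrm{loc}}
\DeclareMathOperator{\spt}{spt}
\DeclareMathOperator{\dv}{div}
\DeclareMathOperator{\dist}{dist}
\newcommand{\mres}{\mathbin{\vrule height 1.6ex depth 0pt width 0.13ex\vrule height 0.13ex depth 0pt width 1.3ex}}

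\title[A short construction of canonical Brakke flows]{A short construction of canonical\\ multi-phase Brakke flows}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short proof of the theorem of Stuvard and Tonegawa that every closed rectifiable partition boundary of at most exponential area growth can be evolved, for all time, by a Brakke flow whose generalized mean curvature transports the grains. The flow is obtained by elliptic regularization of partitions. The proof makes no use of the Kim--Tonegawa approximation scheme, nor of any regularity theory.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

The \emph{mean curvature flow} (MCF) is the steepest descent of area: a hypersurface moves with normal velocity equal to its mean curvature vector. Singularities may form in finite time, and for the interfaces between three or more regions they are usually present from the start. Two weak formulations are suited to this multi-phase setting. A \emph{Brakke flow} \cite{Brakke} is a family of varifolds subject to an inequality for the localized area. Such flows have good compactness properties, but they are allowed to disappear at any moment. A \emph{BV solution} \cite{LS,LO} prescribes the velocity of the regions themselves, called \emph{grains} or \emph{phases}, and enjoys weak-strong uniqueness in the plane \cite{FHLS}. Its classical constructions, however, assume that no area is lost in the limit.

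\smallskip

Stuvard and Tonegawa \cite{ST} proved that, for very general initial data, there is a Brakke flow coupled with grains that move according to its mean curvature. They called it a \emph{canonical} multi-phase Brakke flow. The purpose of this paper is to give a short proof of their theorem, which reads as follows (more detailed statements are in Section \ref{s:results}).

\begin{theoremletter}\label{t:A}
Let $N\ge 2$, and let $E_{0,1},\dots,E_{0,N}$ be disjoint non-empty open subsets of $\R^{n+1}$. Suppose that $\Gamma_0:=\R^{n+1}\setminus\bigcup_iE_{0,i}$ is countably $n$-rectifiable and that $\Ha^n(\Gamma_0\cap B_R)$ grows at most exponentially in $R$. Then there are a Brakke flow $\{V_t\}_{t\ge0}$ with $\|V_0\|=\Ha^n\mres\Gamma_0$ and, for each $t\ge0$, disjoint open sets $E_1(t),\dots,E_N(t)$ with $E_i(0)=E_{0,i}$, for which the following holds. Put $\Gamma(t):=\R^{n+1}\setminus\bigcup_iE_i(t)$.
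\begin{itemize}
\item[(a)] For a.e.~$t$ and every $\delta>0$, $\Ha^{n-1+\delta}(\Gamma(t)\triangle\spt\|V_t\|)=0$.
\item[(b)] For every $i$, all $0\le t_1<t_2<\infty$ and all $\phi\in C^1_c(\R^{n+1}\times[0,\infty))$,
\begin{equation}\label{e:volume}
\int_{E_i(t)}\phi\,dx\,\bigg|_{t=t_1}^{t_2}=\int_{t_1}^{t_2}\Big(\int_{E_i(t)}\pa_t\phi\,dx+\int_{\pa^*E_i(t)}\phi\,h\cdot\nu_i\,d\Ha^n\Big)\,dt\,.
\end{equation}
\item[(c)] If the flow has unit density in $U\times(t_1,t_2)$, with $U$ open, then for a.e.~$t\in(t_1,t_2)$
\[
\Ha^n\Big(U\cap\big(\Gamma(t)\triangle\textstyle\bigcup_i\pa^*E_i(t)\big)\Big)=0\,,\qquad \|V_t\|\mres U=\Ha^n\mres\big(U\cap\textstyle\bigcup_i\pa^*E_i(t)\big)\,.
\]
\end{itemize}
\end{theoremletter}

Here $h$ is the generalized mean curvature of $V_t$, and $\nu_i$ is the outer unit normal on the reduced boundary $\pa^*E_i(t)$.

\smallskip

The proof in \cite{ST} rests on the hundred-page construction of Kim and Tonegawa \cite{KT17}, in which Lipschitz deformations alternate with motion by a smoothed mean curvature. That construction has to be rerun with a new class of deformations to obtain (b). To obtain (c), one has to reopen its integrality proof and to use the small-scale analysis of \cite{KT20}. We replace all of this by one minimization problem and three observations.

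First, we apply Ilmanen's elliptic regularization \cite{Ilm94} to partitions, and we compare the minimizer with the partitions obtained by pushing it \emph{upwards}. The resulting inequality is Brakke's inequality for the approximating flow, initial datum included, and it gives all the estimates that we need, also when $\Gamma_0$ has infinite area.

Second, testing Brakke's inequality with a function concentrated near a $C^1$ hypersurface of space-time shows that $(h,1)$ is tangent to that hypersurface. By De Giorgi's structure theorem, this gives (b) in a few lines.

Third, (c) follows from a compactness argument at a single scale. Suppose that a sheet of multiplicity one had the same grain on both sides. Near it, the approximating partitions would have a ball in which one phase fills exactly three quarters of the volume while the interface is almost a disc through the center. This is impossible.

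\smallskip

We now describe the closest earlier work and what we take from it. The translating solitons and the passage to a cylindrical limit are Ilmanen's \cite{Ilm94}. Schulze and White \cite{SW} applied the method to clusters, using flat chains with coefficients in a finite group. Prescribing the initial datum on a slab, as we do, is also the formulation used by Antonini, De Rosa, Morini and Stuvard \cite{ADMS} for two-phase anisotropic flows. Tashiro \cite{Tas24} proved \eqref{e:volume} for Ilmanen's flow from one set of finite perimeter, and the idea of deriving absolute continuity of the space-time perimeter from an $L^2$ bound on the velocity of the solitons is found there. He later gave a general criterion for \eqref{e:volume} \cite{Tas26}, which De Gennaro and Stuvard \cite{DGS} applied to two-phase flat flows. The proofs of \eqref{e:volume} in \cite{ST,Tas26} combine a tangency result of Mugnai and R\"oger \cite[Proposition 3.3]{MR} with density bounds, tangent planes of the space-time measure, and slicing. Our Lemma \ref{l:tangent} is a form of that result which needs none of these; for the general principle behind it, see \cite{FM}. The proof of (a) is a condensed version of an argument of Ilmanen \cite{Ilm93}, which is also the one used in \cite{ST}. For two phases, the key point in (c) follows from a theorem of White \cite{White} on flat chains mod $2$, which does not apply as it stands in the presence of triple junctions. Finally, Laux and Takasao \cite{LT} have recently obtained multi-phase Brakke flows in a different way, as sharp interface limits of a vector-valued Allen--Cahn system.

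\section{Notation and main results}

\subsection{Basic notation}
We write $\R^+=[0,\infty)$. Open and closed balls are $U_r(x)$ and $B_r(x)$, with the center omitted when it is $0$, and $\omega_m$ is the volume of the unit ball of $\R^m$. In space-time, $\nabla'=(\nabla,\pa_t)$, and $A_t=\{x:(x,t)\in A\}$ is the slice of a set $A$. For varifolds we follow \cite{Simon}. Thus $\|V\|$, $\delta V$ and $h(\cdot,V)$ are the weight, the first variation and the generalized mean curvature of $V$, $\Theta^m$ is the $m$-dimensional density, and $\var(M,\theta)$ is the varifold with multiplicity $\theta$ on the rectifiable set $M$.

A \emph{partition} of an open set $U\subset\R^{m+1}$ is a map $u=(u_1,\dots,u_N)$ with $u_i\in BV_\loc(U;\{0,1\})$ and $\sum_iu_i=1$. Its \emph{phases} are the sets $\{u_i=1\}$, and its \emph{interface} $J_u\subset U$ is the union of their reduced boundaries.

\subsection{Brakke flows}
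\begin{definition}
A family $\{V_t\}_{t\in I}$ of $m$-varifolds in an open set $U$ is a \emph{Brakke flow} if:
\begin{itemize}
\item[(i)] for a.e.~$t$, $V_t$ is integral and $\delta V_t=-h\|V_t\|$, where $h=h(\cdot,V_t)$;
\item[(ii)] the mass of $V_t$ is locally bounded in $U\times I$, and $h\in L^2_\loc(\mu)$, where $d\mu=d\|V_t\|\,dt$;
\item[(iii)] for all $t_1<t_2$ in $I$ and all $0\le\phi\in C^1_c(U\times I)$,
\begin{equation}\label{e:brakke}
\|V_t\|(\phi(\cdot,t))\Big|_{t=t_1}^{t_2}\le\int_{t_1}^{t_2}\!\!\int\big(\pa_t\phi+h\cdot\nabla\phi-\phi|h|^2\big)\,d\|V_t\|\,dt\,.
\end{equation}
\end{itemize}
It has \emph{unit density} in a region if $\Theta^m(\|V_t\|,x)=1$ for $\mu$-a.e.~$(x,t)$ in that region.
\end{definition}
As usual, $h$ is regarded as a $\mu$-measurable function of $(x,t)$, namely the density of $-\delta V_t\,dt$ with respect to $\mu$.

\subsection{Main results}\label{s:results}
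\begin{assumption}\label{a:data}
The sets $E_{0,1},\dots,E_{0,N}\subset\R^{n+1}$ are open, disjoint and non-empty, the complement $\Gamma_0$ of their union is countably $n$-rectifiable, and $\int_{\Gamma_0}\Omega\,d\Ha^n<\infty$ for a positive function $\Omega\in C^1(\R^{n+1})$ with $|\nabla\Omega|\le c_1\Omega$, where $c_1\ge0$ is a constant.
\end{assumption}
This includes the assumption made in \cite{ST}. In Theorem \ref{t:A} one can take $\Omega(x)=\exp(-c_1\sqrt{1+|x|^2})$ with $c_1$ large. Since $\pa E_{0,i}\subset\Gamma_0$ and $\Gamma_0$ has locally finite $\Ha^n$ measure, $\chi^0:=(\chi_{E_{0,1}},\dots,\chi_{E_{0,N}})$ is a partition of $\R^{n+1}$, and
\[
\sigma:=\Ha^n\mres J_{\chi^0}\le\Ha^n\mres\Gamma_0\,.
\]

\begin{theorem}\label{t:flow}
Under Assumption \ref{a:data} there is an $n$-dimensional Brakke flow $\{V_t\}_{t\ge0}$ in $\R^{n+1}$ such that:
\begin{itemize}
\item[(1)] $\|V_0\|=\Ha^n\mres\Gamma_0$, and $\|V_t\|\to\sigma$ as $t\to0^+$;
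\item[(2)] $\|V_t\|(\Omega)\le e^{c_1^2t/2}\sigma(\Omega)$ and $\int_0^t\!\int\Omega|h|^2\,d\|V_s\|\,ds\le4e^{c_1^2t/2}\sigma(\Omega)$ for all $t>0$.
\end{itemize}
\end{theorem}
In particular, $\|V_t\|$ is continuous at $t=0$ whenever $\Ha^n$-almost all of $\Gamma_0$ lies in the reduced boundaries, as in \cite{ST}.

\begin{theorem}\label{t:grains}
The flow in Theorem \ref{t:flow} can be chosen together with disjoint, relatively open sets $S(1),\dots,S(N)\subset\R^{n+1}\times\R^+$ such that, with $E_i(t):=S(i)_t$ and $\Gamma(t):=\R^{n+1}\setminus\bigcup_iE_i(t)$:
\begin{itemize}
\item[(1)] $E_i(0)=E_{0,i}$ for every $i$;
\item[(2)] for all $t>0$, $\spt\|V_t\|\subset\Gamma(t)=(\spt\mu)_t=\bigcup_i\pa E_i(t)$, and this set has locally finite $\Ha^n$ measure;
\item[(3)] for all $t\ge0$ and all $i$, $|\nabla\chi_{E_i(t)}|\le\frac12\sum_j|\nabla\chi_{E_j(t)}|\le\|V_t\|$;
\item[(4)] the identity \eqref{e:volume} holds;
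\item[(5)] for a.e.~$t$, $\Ha^{n-1+\delta}(\Gamma(t)\setminus\spt\|V_t\|)=0$ for all $\delta>0$, and $V_t=\var(\Gamma(t),\theta_t)$, where $\theta_t:=\Theta^n(\|V_t\|,\cdot)$ is a positive integer $\Ha^n$-a.e.~on $\Gamma(t)$;
\item[(6)] for a.e.~$t$, $\Ha^n$-almost every $x\in\Gamma(t)$ with $\theta_t(x)=1$ belongs to $\bigcup_i\pa^*E_i(t)$.
\end{itemize}
\end{theorem}

Theorem \ref{t:A} follows at once. Claim (a) is (2) and (5), claim (b) is (4), and claim (c) is (5) and (6) together with $\pa^*E_i(t)\subset\Gamma(t)$.

\subsection{Standard tools and plan of the paper}
Besides basic measure theory, the proofs use the following textbook results. All varifolds here are $m$-dimensional, in an open subset of $\R^{m+1}$.

\smallskip
\noindent\textbf{(S1)} \emph{Partitions} \cite[Chapter 3 and Theorem 4.17]{AFP}, \cite[Chapter 15]{Maggi}. If $u$ is a partition, then $\Ha^m$-almost every point either has Lebesgue density one for some phase or lies in the reduced boundaries of exactly two phases. Hence
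\[
|\nabla u_i|\le\Ha^m\mres J_u=\textstyle\frac12\sum_j|\nabla u_j|\,.
\]
This measure is lower semicontinuous under $L^1_\loc$ convergence, and local bounds on it give $L^1_\loc$ compactness. At every point of a reduced boundary, the set has Lebesgue density $1/2$ and its perimeter has $m$-density $1$. By De Giorgi's theorem, $\Ha^m$-almost all of a reduced boundary is covered by countably many compact pieces of $C^1$ hypersurfaces, on each of which the measure-theoretic normal is normal to the hypersurface.

\smallskip
\noindent\textbf{(S2)} \emph{Allard's compactness theorem} \cite{Allard}, \cite[\S42]{Simon}. If $W^k$ are integral and $\|W^k\|+\|\delta W^k\|$ is locally uniformly bounded, then a subsequence converges to an integral varifold. By duality, $\int\psi|h|^2\,d\|W\|$ is lower semicontinuous under this convergence, for continuous $\psi>0$.

\smallskip
\noindent\textbf{(S3)} \emph{Monotonicity} \cite[\S\S17, 19, 40]{Simon}. If $\|\delta W\|(B_r(X))\le\gamma\|W\|(B_r(X))$ for $0<r<R$, then $e^{\gamma r}r^{-m}\|W\|(B_r(X))$ is non-decreasing on $(0,R)$. If $W$ is stationary and integral, then its density is at least $1$ on its support. If in addition $r^{-m}\|W\|(B_r(X))$ is constant on $(0,R)$, then $W$ coincides in $U_R(X)$ with a stationary cone with vertex $X$.

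\smallskip
\noindent\textbf{(S4)} \emph{Perpendicularity} \cite[Chapter 5]{Brakke}. The generalized mean curvature of an integral varifold is almost everywhere normal to it.

\smallskip
\noindent\textbf{(S5)} \emph{Compactness of Brakke flows} \cite[7.1]{Ilm94}, \cite[Theorem 3.7]{Ton}. Let $\{W^k_t\}_{t\ge t_k}$ be Brakke flows in open sets increasing to $U$, with $t_k\downarrow0$ and with mass bounded on compact subsets of $U\times(0,\infty)$, uniformly in $k$. Then there is a Brakke flow $\{W_t\}_{t>0}$ in $U$ such that, along a subsequence, $\|W^k_t\|\to\|W_t\|$ for every $t>0$. (The case of varying domains follows from that of a fixed domain by a diagonal argument.)

\smallskip
In Section \ref{s:existence} we construct the Brakke flow and the phases, and prove Theorem \ref{t:flow}. Section \ref{s:BV} contains the proof of \eqref{e:volume}. In Section \ref{s:density} we choose open representatives of the phases and prove Theorem \ref{t:grains}(1)--(5), and in Section \ref{s:two} we prove Theorem \ref{t:grains}(6). Section \ref{s:final} collects some complements.

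\section{Existence of the flow: proof of Theorem \ref{t:flow}}\label{s:existence}

\subsection{Minimizing partitions}
Points of $\R^{n+1}\times\R$ are written $(x,z)$, and $\mathbf e$ is the unit vector in the $z$ direction. Fix $\eps\in(0,1)$ and let $C_\eps:=U_{1/\eps}\times(0,\infty)$. We minimize
\[
\int_{J_u}e^{-z/\eps}\,d\Ha^{n+1}\qquad\text{among partitions $u$ of $C_\eps$ with $u(x,z)=\chi^0(x)$ for $z<1$}\,.
\]
No condition is imposed on the lateral boundary. The partition $\chi^0(x)$ has finite energy, so a minimizer $u$ exists by (S1). Let $M:=J_u$; it has finite area below any given height. Integrals over $M$ are taken with respect to $\Ha^{n+1}$. Split $\mathbf e=\mathbf e^\top+\mathbf e^\perp$ into its parts tangent and normal to $M$, and define $H:=-\mathbf e^\perp/\eps$. Then
\begin{equation}\label{e:algebra}
\mathbf e^\top=\mathbf e+\eps H\,,\qquad H\cdot\mathbf e=-\eps|H|^2\,,\qquad|\mathbf e^\top|^2+\eps^2|H|^2=1\,.
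\end{equation}
In $\{z<1\}$, $M$ is the cylinder over $J_{\chi^0}\cap U_{1/\eps}$ and $H=0$.

\begin{lemma}\label{l:EL}
In $C_\eps\cap\{z>1\}$, the generalized mean curvature of $\var(M,1)$ is $H$. Moreover,
\begin{equation}\label{e:up}
\int_M\big(\eps^{-1}\pa_z\psi+H\cdot\nabla\psi-\psi|H|^2\big)\ge0\qquad\text{for all }0\le\psi\in C^1_c(\R^{n+1}\times(0,\infty))\,.
\end{equation}
\end{lemma}

\begin{proof}
Let $g$ be a $C^1$ vector field with compact support, and let $F_s:=\mathrm{id}+s\,e^{z/\eps}g$. Suppose that $F_s$ maps $C_\eps$ onto itself for small $s$. The interface of $u\circ F_s^{-1}$ is then $F_s(M)$, up to a null set. By the area formula, the derivative of its energy at $s=0$ is
\begin{equation}\label{e:first}
\int_M\big(e^{-z/\eps}\dv_M(e^{z/\eps}g)-\eps^{-1}\mathbf e\cdot g\big)=\int_M\big(\dv_Mg+H\cdot g\big)\,.
\end{equation}
If $\spt g\subset C_\eps\cap\{z>1\}$, then $u\circ F_s^{-1}$ is a competitor for both signs of $s$, and \eqref{e:first} vanishes. If $g=\psi\mathbf e$ and $s\ge0$ is small, then $F_s^{-1}$ maps each vertical half-line of $C_\eps$ onto itself and moves points downwards. So $u\circ F_s^{-1}=\chi^0$ for $z<1$, and \eqref{e:first} is non-negative. By \eqref{e:algebra}, its integrand is $\pa_z\psi+\eps H\cdot\nabla\psi-\eps\psi|H|^2$.
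\end{proof}

We now move $u$ downwards with speed $1/\eps$ and look at it in the fixed slab $Q:=\R^{n+1}\times(0,1)$. For $t\ge0$ and $(x,z)\in Q_\eps:=U_{1/\eps}\times(0,1)$, set
\[
u^\eps_t(x,z):=u(x,z+t/\eps)\,,\quad H^\eps_t(x,z):=H(x,z+t/\eps)\,,\quad W^\eps_t:=\var(J_{u^\eps_t},1)\,,\quad w^\eps_t:=\|W^\eps_t\|\,.
\]
Note that $u^\eps_0=\chi^0$. For $\psi\in C^1_c(Q)$ we have $w^\eps_t(\psi)=\int_M\psi(x,z-t/\eps)$, and hence
\begin{equation}\label{e:translate}
\frac{d}{dt}w^\eps_t(\psi)=-\eps^{-1}w^\eps_t(\pa_z\psi)\,.
\end{equation}
By Lemma \ref{l:EL} and \eqref{e:translate}, $\{W^\eps_t\}_{t\ge\eps}$ is a Brakke flow in $Q_\eps$ with mean curvature $H^\eps_t$. Also $|\pa_zu_i|=|\mathbf e^\perp|\,|\nabla u_i|\le\eps|H|\,\Ha^{n+1}\mres M$. Therefore, as measures on $Q_\eps\times(0,\infty)$,
\begin{equation}\label{e:speed}
|\pa_tu^\eps_{t,i}|\le|H^\eps_t|\,dw^\eps_t\,dt\,.
\end{equation}

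\begin{lemma}\label{l:estimate}
Let $0<\phi\in C^1(\R^{n+1})$ satisfy $|\nabla\phi|\le c\phi$, and suppose that $2c^2\eps^2\le1$. Let $0\le\eta\in C^\infty_c((0,1))$ be a function of $z$ with $\int\eta=1$. Then for all $t\ge0$, with $A:=e^{c^2(t+2\eps)/2}\sigma(\phi)$,
\[
w^\eps_t(\phi\eta)\le(1+4\eps\max\eta)A\,,\qquad\int_0^t\!\!\int\phi|H^\eps_s|^2\,dw^\eps_s\,ds\le4A\,.
\]
\end{lemma}

\begin{proof}
Let $0\le f\in C^1_c(\R^+)$, and let $\zeta\ge0$ be smooth, zero near $0$, and equal to $1$ on $[1/2,\infty)$. Use \eqref{e:up} with $\psi=\phi(x)\zeta(z)f(z)$, cut off in $x$ outside $B_{1/\eps}$. By \eqref{e:algebra},
\[
\int_M\Big(-(\zeta f)'\phi|\mathbf e^\top|^2+\eps\zeta f\big(\phi|H|^2-H\cdot\nabla\phi\big)\Big)\le0\,.
\]
Where $\zeta\ne1$, $M$ is a cylinder and $H=0$. Hence removing $\zeta$ increases the left-hand side by exactly $f(0)\int_{U_{1/\eps}}\phi\,d\sigma$. Moreover, by Young's inequality and \eqref{e:algebra},
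\[
\phi|H|^2-H\cdot\nabla\phi\ge\frac\phi2\big(|H|^2-c^2\big)\ge\frac\phi4|H|^2-\frac{c^2}2\phi|\mathbf e^\top|^2\,.
\]
We conclude that
\[
\int_M\phi\Big(-\big(f'+\tfrac12c^2\eps f\big)|\mathbf e^\top|^2+\tfrac14\eps f|H|^2\Big)\le f(0)\,\sigma(\phi)\,.
\]
For $a\ge0$, the choice $f(z)=e^{-c^2\eps z/2}\int_{z-a}^\infty\eta$ gives
\begin{equation}\label{e:height}
\int_M\phi\,\eta(z-a)|\mathbf e^\top|^2+\frac\eps4\int_{M\cap\{z\le a\}}\phi|H|^2\le e^{c^2\eps(a+1)/2}\sigma(\phi)\,.
\end{equation}
With $a=t/\eps+1$ we get $\eps\int_{M\cap\{z\le t/\eps+1\}}\phi|H|^2\le4A$. This proves the second estimate, because each point of $M$ spends a time at most $\eps$ in $Q$. For the first, write $1=|\mathbf e^\top|^2+\eps^2|H|^2$ in $w^\eps_t(\phi\eta)$, and use \eqref{e:height} with $a=t/\eps$ and the bound just obtained.
\end{proof}

\subsection{The limit Brakke flow}\label{s:limit}
Lemma \ref{l:estimate}, with $\phi=\Omega$ and arbitrary $\eta$, bounds $w^\eps_t$ on compact subsets of $Q\times\R^+$ uniformly for small $\eps$. By (S5), there are $\eps_k\downarrow0$ and a Brakke flow $\{W_t\}_{t>0}$ in $Q$ such that $w^k_t\to w_t:=\|W_t\|$ for every $t>0$. Here and below the index $k$ stands for $\eps_k$. We now fix one function $\eta$ as in Lemma \ref{l:estimate}, and define Radon measures on $\R^{n+1}$ by
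\[
\mu_t(\varphi):=w_t(\varphi\eta)\qquad(t>0)\,.
\]
For every $\phi$ and $c$ as in Lemma \ref{l:estimate} we then have
\begin{equation}\label{e:mass}
\mu_t(\phi)\le e^{c^2t/2}\sigma(\phi)\qquad\text{for all }t>0\,.
\end{equation}

Call $t>0$ \emph{good} if $W_t$ is integral, $w_t=\mu_t\times\Leb^1$ in $Q$, and $\liminf_k\int\Omega|H^k_t|^2\,dw^k_t<\infty$. Almost every $t$ is good. Indeed, the last condition holds a.e.~by Lemma \ref{l:estimate} and Fatou's lemma. For the second, \eqref{e:translate} gives
\[
\int_{t_1}^{t_2}w_t(\pa_z\psi)\,dt=\lim_k\eps_k\big(w^k_{t_1}(\psi)-w^k_{t_2}(\psi)\big)=0\,.
\]
Letting $\psi$ range over a countable dense subset of $C^1_c(Q)$, we get $\pa_zw_t=0$ for a.e.~$t$.

Let $t$ be good. Along a subsequence realizing the $\liminf$, the first variations of $W^k_t$ are locally uniformly bounded. An integral varifold is determined by its weight, so (S2) shows that $W^k_t\to W_t$ along this subsequence, and that
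\begin{equation}\label{e:lsc}
\int\Omega|h(\cdot,W_t)|^2\,dw_t\le\liminf_k\int\Omega|H^k_t|^2\,dw^k_t\,.
\end{equation}
The blow-ups of $w_t$ at $(x,z)$ are the products of those of $\mu_t$ at $x$ with $\Leb^1$. Hence $\mu_t$ has an approximate tangent $n$-plane $T_x$ with integer multiplicity at $\mu_t$-a.e.~$x$, and $T_x\times\R$ is the tangent plane of $w_t$. By the rectifiability criterion \cite[Theorem 11.8]{Simon}, $\mu_t$ is the weight of an integral $n$-varifold $V_t$. If $g'$ denotes the horizontal part of a test field $g$ on $Q$, then $\delta W_t(g)=\int_0^1\delta V_t(g'(\cdot,z))\,dz$. Taking $g=\eta(z)g'(x)$, we see that $V_t$ has a generalized mean curvature $h$. Taking general $g$, we then see that $h(\cdot,W_t)=(h,0)$. If $t>0$ is not good, we let $V_t$ be any $n$-varifold with weight $\mu_t$.

Theorem \ref{t:flow}(2) now follows from \eqref{e:mass}, \eqref{e:lsc}, Lemma \ref{l:estimate} and Fatou's lemma. Brakke's inequality for $W_t$ with the test function $\phi(x,t)\eta(z)$ is \eqref{e:brakke} for $V_t$, whenever $0<t_1<t_2$. Next, let $0\le\varphi\in C^1_c(\R^{n+1})$ and $\kappa>0$. Then \eqref{e:mass} applies to $\phi=\varphi+\kappa\Omega$ with a suitable $c$. Letting $t\to0$ and then $\kappa\to0$, we find
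\begin{equation}\label{e:initial}
\limsup_{t\to0^+}\mu_t(\varphi)\le\sigma(\varphi)\,.
\end{equation}
Set $V_0:=\var(\Gamma_0,1)$ and $\mu_0:=\|V_0\|\ge\sigma$. By \eqref{e:initial} we may let $t_1\to0$ in \eqref{e:brakke}. Thus $\{V_t\}_{t\ge0}$ is a Brakke flow.

\subsection{The limit phases}
\begin{proposition}\label{p:phases}
After passing to a subsequence, for every $t\ge0$ the partitions $u^k_t$ converge in $L^1_\loc(Q)$ to a partition $\chi(\cdot,t)$ which is independent of $z$. Moreover:
\begin{itemize}
\item[(1)] $t\mapsto\chi(\cdot,t)$ is continuous from $\R^+$ to $L^1_\loc(\R^{n+1})$, and $\chi(\cdot,0)=\chi^0$;
\item[(2)] $|\nabla\chi_i(\cdot,t)|\le\frac12\sum_j|\nabla\chi_j(\cdot,t)|\le\mu_t$ for all $t\ge0$;
\item[(3)] $\chi_i\in BV_\loc(\R^{n+1}\times(0,\infty))$ and $|\nabla'\chi_i|\ll\mu$.
\end{itemize}
\end{proposition}

\begin{proof}
By \eqref{e:speed}, the Cauchy--Schwarz inequality and Lemma \ref{l:estimate}, for every compact $K\subset Q$ and all large $k$,
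\[
\|u^k_t-u^k_s\|_{L^1(K)}\le C(K,T)\,|t-s|^{1/2}\qquad\text{for }s,t\in[0,T]\,.
\]
For each $t$, the sequence $u^k_t$ is precompact in $L^1_\loc(Q)$ by (S1). The Arzel\`a--Ascoli theorem gives the convergence and (1). The limit is independent of $z$ because $u^k_t(x,z+a)=u^k_{t+\eps_ka}(x,z)$. Claim (2) follows from the lower semicontinuity in (S1), applied with weights $\varphi(x)\eta(z)$.

Let $\phi$ be a $C^1$ function supported in a compact set $K\subset\R^{n+1}\times(0,\infty)$. Testing \eqref{e:speed} with $\phi\eta$ and using Lemma \ref{l:estimate},
\[
\Big|\iint\chi_i\,\pa_t\phi\,dx\,dt\Big|\le\limsup_k\iint|\phi|\,\eta\,|H^k_t|\,dw^k_t\,dt\le C(K)\lim_k\Big(\iint\phi^2\eta\,dw^k_t\,dt\Big)^{1/2}=C(K)\|\phi\|_{L^2(\mu)}\,.
\]
So $\pa_t\chi_i$ is a measure with a density in $L^2_\loc(\mu)$. Since $\nabla\chi_i=\nabla\chi_i(\cdot,t)\,dt$, we also have $|\nabla\chi_i|\le\mu$ by (2). This proves (3).
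\end{proof}

By (1), (2) and lower semicontinuity, $\liminf_{t\to0^+}\mu_t(\varphi)\ge\sigma(\varphi)$ for $0\le\varphi\in C_c(\R^{n+1})$. Together with \eqref{e:initial}, this completes the proof of Theorem \ref{t:flow}.

\section{BV flow: the motion of the phases}\label{s:BV}

The following lemma holds for every Brakke flow.

\begin{lemma}\label{l:tangent}
Let $O\subset\R^{n+1}\times(0,\infty)$ be open, and let $f\in C^1(O)$. Then $(h,1)\cdot\nabla'f=0$ $\mu$-almost everywhere on $\{f=0\}$.
\end{lemma}

\begin{proof}
By \eqref{e:brakke}, $\int(h,1)\cdot\nabla'\psi\,d\mu\ge0$ whenever $0\le\psi\in C^1_c(O)$. Fix $0\le\beta\in C^1_c(\R)$ with $\beta'(0)=1$, let $0\le\phi\in C^1_c(O)$, and take $\psi=\kappa\,\beta(\pm f/\kappa)\,\phi$ with $\kappa>0$. As $\kappa\to0$, $\nabla'\psi$ stays bounded and converges pointwise to $\pm\chi_{\{f=0\}}\,\phi\,\nabla'f$. By dominated convergence, $\int_{\{f=0\}}\phi\,(h,1)\cdot\nabla'f\,d\mu=0$.
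\end{proof}

By Proposition \ref{p:phases}(3), $\{\chi_i=1\}$ has locally finite perimeter in space-time. Write $\nabla'\chi_i=-\nu\,|\nabla'\chi_i|$. A $C^1$ hypersurface is locally the zero set of a $C^1$ function with non-vanishing gradient. Hence De Giorgi's theorem (S1), Lemma \ref{l:tangent} and $|\nabla'\chi_i|\ll\mu$ show that $(h,1)\cdot\nu=0$ holds $|\nabla'\chi_i|$-almost everywhere. In other words,
\begin{equation}\label{e:transport}
\pa_t\chi_i=-h\cdot\nabla\chi_i=(h\cdot\nu_i)\,d\Ha^n\mres\pa^*\{\chi_i(\cdot,t)=1\}\,dt\qquad\text{in }\R^{n+1}\times(0,\infty)\,.
\end{equation}
By Proposition \ref{p:phases}(2) and Theorem \ref{t:flow}(2), the right-hand side has finite mass on bounded sets. Test \eqref{e:transport} with $\phi$ times cut-off functions of time converging to $\chi_{(t_1,t_2)}$, and use Proposition \ref{p:phases}(1). This gives \eqref{e:volume} for all $0\le t_1<t_2$, for any sets $E_i(t)$ with $\chi_{E_i(t)}=\chi_i(\cdot,t)$ a.e. We choose these sets in the next section.

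\section{Density lower bound and the open grains}\label{s:density}

Let $\Sigma:=\spt\mu\subset\R^{n+1}\times\R^+$. We need Brakke's clearing out lemma \cite[6.3]{Brakke}. We prove it with Huisken's monotonicity formula \cite{Huisken}, localized as in Ecker's book \cite[Chapter 4]{Ecker}.

\begin{lemma}\label{l:clear}
There is $c_0=c_0(n)>0$ such that, if $(y,s)\in\Sigma$ and $0\le t<s$, then
\[
\mu_t(B_r(y))\ge c_0r^n\qquad\text{for }r=\sqrt{(2n+1)(s-t)}\,.
\]
\end{lemma}

\begin{proof}
The points $(y,s)$ such that $\mu_s$ has an approximate tangent plane at $y$, with multiplicity at least $1$, are dense in $\Sigma$. Since the measure of a closed ball is upper semicontinuous in its center and radius, it suffices to consider such a point. For $\kappa>0$ and $\tau\in[t,s]$, set
\[
\varphi(x,\tau):=\Big(1+\frac{2n(s-\tau)-|x-y|^2}{s-t}\Big)_+^3\,,\qquad\rho(x,\tau):=\frac{\exp\big(-\frac{|x-y|^2}{4(s+\kappa-\tau)}\big)}{(4\pi(s+\kappa-\tau))^{n/2}}\,.
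\]
For every $n$-plane $T$, direct computation gives
\[
\pa_\tau\varphi-\dv_T\nabla\varphi\le0\,,\qquad\pa_\tau\rho+\dv_T\nabla\rho=-|T^\perp\nabla\rho|^2/\rho\,.
\]
Use \eqref{e:brakke} with $\phi=\varphi\rho$, and add $\int(\dv_TY+h\cdot Y)\,d\mu_\tau=0$ for $Y=\varphi\nabla\rho-\rho\nabla\varphi$, where $T$ is the tangent plane of $\mu_\tau$. By (S4), the integrand becomes
\[
-\varphi\rho\,\big|h-T^\perp\nabla\rho/\rho\big|^2+\rho\,(\pa_\tau\varphi-\dv_T\nabla\varphi)\le0\,.
\]
Therefore
\[
\mu_s\big((\varphi\rho)(\cdot,s)\big)\le\mu_t\big((\varphi\rho)(\cdot,t)\big)\le(2n+1)^3\,(4\pi(s-t))^{-n/2}\mu_t(B_r(y))\,.
\]
Since $\varphi(y,s)=1$, the lower limit of the left-hand side as $\kappa\to0$ is at least $1$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{t:grains}(1)--(4)]
Let $s>0$. By Lemma \ref{l:clear} and the mass bound, for small $r$ any disjoint family of balls of radius $r$ centered in $\Sigma_s\cap B_R$ has at most $C(R,s)r^{-n}$ elements. Hence $\Ha^n(\Sigma_s\cap B_R)<\infty$. With $t=0$, the lemma also gives $\dist(y,\Gamma_0)\le\sqrt{(2n+1)s}$ for $y\in\Sigma_s$. As $\Sigma$ is the closure of $\Sigma\cap\{t>0\}$, it follows that $\Sigma_0\subset\Gamma_0$.

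Let $O$ be the complement of the closed set $\Sigma\cup(\Gamma_0\times\{0\})$ in $\R^{n+1}\times\R^+$. By Proposition \ref{p:phases}(3), each point of $O$ has a relative neighborhood in which $\chi$ is a.e.~equal to a constant. By Proposition \ref{p:phases}(1), the same is true on every time slice of that neighborhood. Let $S(i)$ be the set of points of $O$ for which the $i$-th component of this constant is $1$. These sets are relatively open and disjoint, and they cover $O$. Thus $E_i(0)=E_{0,i}$, and $\Gamma(t)=\Sigma_t$ for $t>0$.

Since $\Gamma(t)$ is Lebesgue null, we have $\chi_{E_i(t)}=\chi_i(\cdot,t)$ a.e.~and $\Gamma(t)=\bigcup_i\pa E_i(t)$. So (3) is Proposition \ref{p:phases}(2), and (4) was proved in Section \ref{s:BV}. Finally, let $t>0$ and $x\notin\Sigma_t$. Apply \eqref{e:brakke} on $[0,t]$ to a function supported in $O\cap\{t>0\}$ and positive at $(x,t)$. This gives $x\notin\spt\mu_t$.
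\end{proof}

\begin{proof}[Proof of Theorem \ref{t:grains}(5)]
We follow Ilmanen \cite{Ilm93}. Let $Z$ be the set of $(x,t)\in\Sigma$ with $t>0$ and $\Theta^n(\mu_t,x)=0$. It is a countable union of bounded sets $Z'$, each of which has the following properties for some $r_0>0$:
\begin{itemize}
\item $\mu_t(B_{2r}(x))<c_0r^n$ for all $(x,t)\in Z'$ and $0<r\le r_0$;
\item the times of any two points of $Z'$ differ by at most $r_0^2/(2n+1)$.
\end{itemize}
Let $(x,t),(y,s)\in Z'$ with $t<s$, and let $r$ be as in Lemma \ref{l:clear}. Then $r\le r_0$, so $B_r(y)$ cannot be contained in $B_{2r}(x)$. Hence $|x-y|>r$, and in particular $s-t\le|x-y|^2$.

Cover the projection of $Z'$ to $\R^{n+1}$ by at most $C\kappa^{-n-1}$ cubes of diameter $\kappa$. The times $t$ at which $Z'_t$ meets a given cube lie in an interval of length $\kappa^2$. If $P_\kappa(t)$ is the number of these intervals that contain $t$, then $Z'_t$ is covered by $P_\kappa(t)$ cubes, and $\int\kappa^{n-1}P_\kappa(t)\,dt\le C$. By Fatou's lemma along a sequence $\kappa\to0$, $\Ha^{n-1}(Z'_t)<\infty$ for a.e.~$t$. Consequently, for a.e.~$t$,
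\[
\Ha^{n-1+\delta}(Z_t)=0\qquad\text{for all }\delta>0\,.
\]
Since $\Gamma(t)\setminus\spt\mu_t\subset Z_t$, the first assertion follows. For the second, write $V_t=\var(\tilde\Gamma,\theta_t)$ with $\tilde\Gamma\subset\spt\mu_t\subset\Gamma(t)$ and $\theta_t\ge1$ on $\tilde\Gamma$. The density of $\mu_t$ vanishes $\Ha^n$-a.e.~outside $\tilde\Gamma$ \cite[Theorem 3.5]{Simon}. So $\Ha^n$-almost all of $\Gamma(t)\setminus\tilde\Gamma$ lies in $Z_t$, which is $\Ha^n$-null.
\end{proof}

\section{Two-sidedness where the density is one}\label{s:two}

The next two results concern arbitrary partitions in $\R^{m+1}$, and will be applied with $m=n+1$. For a partition $u$ of $U_1$ and $0<r\le1$, let
\[
\alpha_u(r):=\max_i\frac{\Leb^{m+1}(\{u_i=1\}\cap U_r)}{\Leb^{m+1}(U_r)}\,.
\]

\begin{lemma}\label{l:gap}
There is $\gamma=\gamma(m,N)>0$ with the following property. Let $u$ be a partition of $U_1$ with $0\in J_u$, and suppose that $W:=\var(J_u,1)$ satisfies
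\[
\|W\|(U_1)\le(1+\gamma)\omega_m\,,\qquad\|\delta W\|(B_r)\le\gamma\|W\|(B_r)\quad\text{for }0<r<1\,.
\]
Then $\alpha_u(1)<3/4$.
\end{lemma}

\begin{proof}
Since $0$ lies in a reduced boundary, $\alpha_u(r)\to1/2$ as $r\to0$, and the lower density of $\|W\|$ at $0$ is at least $1$. By (S3),
\begin{equation}\label{e:ratios}
e^{-\gamma}\le\frac{\|W\|(B_r)}{\omega_mr^m}\le(1+\gamma)e^\gamma\qquad\text{for }0<r<1\,.
\end{equation}
If $\alpha_u(1)\ge3/4$, then by continuity $\alpha_u(r_0)=3/4$ for some $r_0\in(0,1]$. Dilating $U_{r_0}$ to $U_1$ preserves both \eqref{e:ratios} and the bound on the first variation.

Thus, if the lemma is false, there are partitions $u^k$ with $\alpha_{u^k}(1)=3/4$ which satisfy these two conditions with $\gamma=1/k$. By (S1) and (S2), along a subsequence, $u^k\to u$ in $L^1(U_1)$ and $\var(J_{u^k},1)\to W$. Here $W$ is stationary and integral, and
\[
\alpha_u(1)=3/4\,,\qquad\Ha^m\mres J_u\le\|W\|\,,\qquad\|W\|(B_r)=\omega_mr^m\quad\text{for }0<r<1\,.
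\]
By (S3), $W$ extends to a stationary cone. About any point of the support of this cone, the density ratio is non-decreasing, is at least $1$, and tends to $1$ at infinity. So it is constant, and the support is a cone about each of its points. The support therefore contains the line through any two of its points, and must be a hyperplane through $0$. It follows that $u$ is constant on each of two half-balls. Hence $\alpha_u(1)\in\{1/2,1\}$, a contradiction.
\end{proof}

\begin{proposition}\label{p:two}
Let partitions $u^k$ converge to $u$ in $L^1_\loc(U)$. Suppose that $W^k:=\var(J_{u^k},1)$ have locally uniformly bounded first variations and converge to an integral varifold $W$. Then, for $\|W\|$-a.e.~$X$ with $\Theta^m(\|W\|,X)=1$, no phase of $u$ has Lebesgue density one at $X$.
\end{proposition}

\begin{proof}
We may assume that $\|\delta W^k\|$ converges to a Radon measure $\lambda$. At $\|W\|$-a.e.~$X$, $W$ has an approximate tangent plane $T$ and, by differentiation of measures, $\lambda(B_r(X))=O(r^m)$ as $r\to0$. Suppose that at such a point $W$ has multiplicity one and the $i$-th phase of $u$ has density one.

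Let $\tilde u^k:=u^k(X+r_k\,\cdot)$ and $\tilde W^k:=\var(J_{\tilde u^k},1)$. If $r_k\to0$ slowly enough, then
\begin{equation}\label{e:blowup}
\tilde u^k_i\to1\ \text{ in }L^1(U_2)\,,\qquad\|\tilde W^k\|\to\Ha^m\mres T\,,\qquad\|\delta\tilde W^k\|(U_2)\to0\,.
\end{equation}
For the last limit, note that $\limsup_kr^{1-m}\|\delta W^k\|(B_{2r}(X))\le r^{1-m}\lambda(B_{2r}(X))=O(r)$.

Let $\gamma$ be as in Lemma \ref{l:gap}. Let $A_k$ be the set of $Y\in U_1$ such that $\|\delta\tilde W^k\|(B_r(Y))>\gamma\|\tilde W^k\|(B_r(Y))$ for some $r\in(0,1)$. As in Allard's proof of (S2), the Besicovitch covering theorem gives
\[
\|\tilde W^k\|(A_k)\le C\gamma^{-1}\|\delta\tilde W^k\|(U_2)\to0\,.
\]
Since $\|\tilde W^k\|(U_1)\to\omega_m$, for large $k$ there is $Y_k\in(J_{\tilde u^k}\cap U_1)\setminus A_k$. Along a subsequence $Y_k\to Y$, and
\[
\limsup_k\|\tilde W^k\|(U_1(Y_k))\le\Ha^m(T\cap B_1(Y))\le\omega_m\,.
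\]
So for large $k$ Lemma \ref{l:gap} applies in $U_1(Y_k)\subset U_2$, and the $i$-th phase of $\tilde u^k$ fills less than $3/4$ of this ball. This contradicts \eqref{e:blowup}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{t:grains}(6)]
Let $t$ be a good time at which (5) holds. By Section \ref{s:limit} and Proposition \ref{p:phases}, Proposition \ref{p:two} applies, in every bounded open subset of $Q$, to a subsequence of $u^k_t$. The limit varifold has weight $\mu_t\times\Leb^1$, and the limit phases are $E_i(t)\times(0,1)$. Hence, at $\mu_t$-a.e.~$x$ with $\theta_t(x)=1$, none of the sets $E_i(t)$ has density one. By (S1) and (5), $\Ha^n$-almost every such $x\in\Gamma(t)$ lies in $\bigcup_i\pa^*E_i(t)$.
\end{proof}

This completes the proofs of Theorem \ref{t:grains} and Theorem \ref{t:A}.

\section{Final remarks}\label{s:final}

\subsection{Parity for two phases}
For $N=2$ it is also shown in \cite{ST} that, for a.e.~$t$ and $\Ha^n$-a.e.~$x\in\Gamma(t)$, $\theta_t(x)$ is odd exactly when $x\in\pa^*E_1(t)$. For our flow this follows from White's theorem \cite[Theorem 3.3]{White}: if integral varifolds converge with locally bounded first variations, and the boundaries of the associated flat chains mod $2$ converge, then these chains converge to the chain associated with the limit varifold. Indeed, at a good time the chain of $W^k_t$ is the boundary of $\{u^k_{t,1}=1\}$. It is therefore a cycle, and it converges to the boundary of $E_1(t)\times(0,1)$.

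\subsection{Energy dissipation}
Suppose that $\Ha^n(\Gamma_0)<\infty$, so that we may take $\Omega\equiv1$. Use \eqref{e:brakke} with $\phi=\varphi(x/R)$, where $\varphi$ is a cut-off function equal to $1$ near the origin. By Theorem \ref{t:flow}(2), the term containing $\nabla\phi$ is $O(1/R)$. Letting $t_1\to0$ and then $R\to\infty$, we obtain
\[
\|V_t\|(\R^{n+1})+\int_0^t\!\!\int|h|^2\,d\|V_s\|\,ds\le\sigma(\R^{n+1})\le\Ha^n(\Gamma_0)\qquad\text{for all }t>0\,.
\]
If the flow has unit density, Theorem \ref{t:A}(c) identifies $h$ with the generalized mean curvature of $\bigcup_i\pa^*E_i(t)$. In that case \eqref{e:volume}, (S4) and the last inequality say that the grains form a BV solution of MCF.

\subsection{Comparison with the Kim--Tonegawa flow}
The $L^2$ flow property, the short-time unit density criterion and the lower bound for the extinction time in \cite{ST} are derived there from Brakke's inequality and the properties listed in Section \ref{s:results}, without reference to the approximation scheme. They therefore hold for our flow as well. We do not claim that the two constructions produce the same flow. Nor do we address the description of the junctions for $n=1$ obtained in \cite{KT20}, which is proved for the Kim--Tonegawa scheme and is not part of Theorem \ref{t:A}.

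\end{document}
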